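\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\PVI}{P$_{\mathrm{VI}}$}

\begin{document}

\title[Isomonodromic Systems for Lattice Ising Correlations]
{Isomonodromic Differential Systems for the Spin Correlations of the Lattice Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spin correlations of the square lattice Ising model off the critical
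temperature, with no scaling limit taken. For any $n$ spins and any anisotropy we derive
Lax pairs and show that the squared correlation is, up to an elementary factor, the
$\tau$-function of a Schlesinger system of size $4n$. The positions of the spins enter as
the exponents at infinity. The case of two spins, where McCoy and Maillard predicted such a
system, is worked out in detail. On the isotropic lattice it yields an ordinary differential
equation of order four valid for all separations, and we prove that this order cannot be
lowered. At a special anisotropy it yields proofs of the four Painlev\'e VI equations that
Boukraa, Maillard and McCoy found from series expansions.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{The Ising Model and Isomonodromic Deformations}

Painlev\'e equations entered statistical mechanics through the two-dimensional Ising model.
Wu, McCoy, Tracy and Barouch \cite{WMTB} found the third equation in the scaling limit of
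$C(M,N)=\langle\sigma_{0,0}\sigma_{M,N}\rangle$. Sato, Miwa and Jimbo \cite{SMJ4} then showed
that the scaling limits of all $n$-spin correlations are governed by monodromy preserving
deformations (see also \cite{PT,Pa}).

On the lattice itself much less is known. Jimbo and Miwa \cite{JM80} proved that the diagonal
correlation $C(N,N)$, as a function of the temperature, is governed by the sixth Painlev\'e
equation \PVI. Diagonal and row correlations are Toeplitz determinants with semi-classical
weights, and Witte \cite{Wi} reached the next-to-diagonal correlation through the
corresponding bi-orthogonal polynomials. For general $(M,N)$ there are quadratic difference
equations \cite{MW,Pe}, and linear differential equations whose order grows with the distance
\cite{MM16}. McCoy and Maillard \cite[Sec.~3.5]{MM12} predicted that an isomonodromic system
exists for every $C(M,N)$, and that on the isotropic lattice it gives non-linear ordinary
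differential equations of higher order. Boukraa, Maillard and McCoy \cite{BMM} call the
extension of the Jimbo--Miwa equation an outstanding open question. For one complex value of
the anisotropy they guessed four equations of type \PVI\ from long series (see also
\cite{BCMM}).

A general correlation comes with no weight to which the semi-classical theory could be
applied. Rebocho and Witte \cite{RW} showed, for Laguerre--Hahn polynomials, that a weight is
not needed. They use Laguerre's method (cf.\ \cite{Ma}), in which a determinant identity and
a count of poles produce matrix Sylvester equations
\[
 \partial_xY=\mathcal AY-Y\mathcal D,\qquad \partial_tY=\mathcal BY-Y\widehat{\mathcal D}
\]
in the spectral and the deformation variable. The right factors are known in advance, and the
left factors obey equations of Schlesinger type. We carry this scheme over to the Ising model.
The right factors will be explicit Fuchsian systems attached to the spectral curve, and $Y$
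will be built from form factors.

In Section \ref{sec:2} we treat any number of spins. In Section \ref{sec:3} we specialise to
two spins, where $Y$ can be taken $2\times2$, and derive \PVI. Section \ref{sec:4} contains
concluding remarks.

\subsection{Main Results}

We first recall the Schlesinger equations. For matrices $A_0,\dots,A_3$ depending on distinct
points $e_0,\dots,e_3$, and with $e_{ij}=e_i-e_j$, the equations and their $\tau$-function
\cite{JMU} are
\begin{equation}\label{eq:schl}
 dA_i=\sum_{j\ne i}[A_j,A_i]\,d\log e_{ij},\qquad
 d\log\tau=\sum_{i<j}\tr(A_iA_j)\,d\log e_{ij}.
\end{equation}
They have the Painlev\'e property: every solution is meromorphic on the universal cover of the
set of distinct $e_i$ \cite{Mal,Mi}.

Let $K_1,K_2>0$ be the couplings in the directions $(1,0)$ and $(0,1)$, and put
\[
 s_j=\sinh2K_j,\qquad c=\cosh2K_1\cosh2K_2,\qquad \cM=|1-(s_1s_2)^{-2}|^{1/8}.
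\]
Then $T<T_c$ means $s_1s_2>1$, and in that case we take the plus state. The poles will be
\begin{equation}\label{eq:e}
 e_0=s_1,\qquad e_1=-c-s_2,\qquad e_2=-c+s_2,\qquad e_3=-s_1 .
\end{equation}
Our main result is the following.

\begin{theorem}\label{th:n}
Let $T\ne T_c$, and let $(M_j,N_j)$, $1\le j\le n$, be lattice sites, with $n$ even if
$T>T_c$. Put $(\bar M_j,\bar N_j)=(M_j,N_j)$ if $T<T_c$, and
$(\bar M_j,\bar N_j)=(M_j-\frac12,N_j-\frac12)$ if $T>T_c$. There is a solution of
\eqref{eq:schl} in $4n\times4n$ matrices such that each $2A_i$ is a projector of rank $2n$,
the sum $\sum_iA_i$ is diagonal with entries $1\pm\bar M_j\pm\bar N_j$, and at the points
\eqref{eq:e}
\begin{equation}\label{eq:main}
 \tau=|1-s_1^2s_2^2|^{n/2}\,\cM^{-2n}\prod_{j=1}^ns_1^{2\bar M_j^2}s_2^{2\bar N_j^2}\;
 \langle\sigma_{M_1,N_1}\cdots\sigma_{M_n,N_n}\rangle^2 .
\end{equation}
\end{theorem}

When the temperature alone varies, \eqref{eq:schl} is therefore a closed system of ordinary
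differential equations for the correlation. Its size does not depend on the distances between
the spins.

For two spins there is a much smaller system, whose unknowns are the correlations themselves.
Write $C(M,N)=\cM^2F(M,N)$ for $T<T_c$ and $C(M,N)=\cM^2G(M,N)$ for $T>T_c$. Both $F$ and $G$
depend only on $s_1:s_2:c$. These ratios are unchanged by the Kramers--Wannier duality
$(s_1,s_2)\mapsto(1/s_2,1/s_1)$, so $F$ and $G$ are functions on the same space. They have
well-known extensions by a parameter $\lambda$, recalled in \eqref{eq:FG}, with $\lambda=1$
for the Ising model. For $M,N\ge0$ put
\[
 Y_+=\begin{bmatrix}F(M+1,N+1)&G(M,N)\\ G(M+1,N+1)&F(M,N)\end{bmatrix},\qquad
 Y_-=\begin{bmatrix}F(M,N+1)&G(M+1,N)\\ G(M,N+1)&F(M+1,N)\end{bmatrix},
\]
and $\mu_1=M+\frac12$, $\mu_2=N+\frac12$, $m_\pm=\mu_2\pm\mu_1$. The two matrices have the same
determinant $D$; this is one of the identities of \cite{MW,Pe}. For $\lambda=1$ Griffiths'
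inequalities give $0<G<F$, so $D>0$. Let $J_1,J_2,J_3$ be the Pauli matrices, let $(a,a',a'')$
run over the cyclic permutations of $(1,2,3)$, and define $v_{ij}=v_{ji}$ by
\begin{equation}\label{eq:S}
 S_\pm:=m_\pm Y_\pm J_3Y_\pm^{-1}=\sum_a(v_{a'a''}\pm v_{0a})J_a .
\end{equation}

\begin{theorem}\label{th:two}
For all $M,N\ge0$ and all $\lambda$, wherever $D\neq0$,
\begin{align}
 2\,dY_\pm&=\Big[d\log D+\sum_a\big(v_{a'a''}\,d\log e_{a'a''}\pm v_{0a}\,d\log e_{0a}\big)J_a\Big]Y_\pm\notag\\
 &\hspace{4cm}-(\mu_2\,d\log s_2\pm\mu_1\,d\log s_1)Y_\pm J_3,\label{eq:dY}\\
 d\log D&=\sum_{i<j}v_{ij}^2\,d\log e_{ij}-\mu_1^2\,d\log s_1-\mu_2^2\,d\log s_2 .\label{eq:dD}
\end{align}
The resulting equations for the $v_{ij}$ are the $4\times4$ Darboux--Egoroff system
\eqref{eq:DE}, which is isomonodromic and has the Painlev\'e property.
\end{theorem}

\begin{theorem}\label{th:iso}
On the isotropic lattice $s_1=s_2=s$ let $w=\frac{d}{ds}\log C(M,N)$. In each of the two phases
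there is a non-zero polynomial $\mathcal P$ such that
\[
 \mathcal P(s,M,N,w,w',w'',w''',w'''')=0\qquad\text{for all }M,N\ge0 .
\]
No non-zero polynomial in $s,M,N,w,w',w'',w'''$ has this property.
\end{theorem}

So no second order equation, polynomial in $M$ and $N$, extends that of Jimbo and Miwa on the
isotropic lattice. The order does drop at a special anisotropy. Let $k$ be the smaller of
$(s_1s_2)^{\pm1}$, let $t=k^2$ and $\nu=s_2/s_1$, and for $0\le M\le N$ continue $C(M,N)$ in
$\nu$, at fixed $k$, to $\nu=-k$. If $T>T_c$ and $M+N$ is odd the result is zero, and as in
\cite{BMM} we replace $C$ by the limit of $(1+\nu/k)^{-1/2}C$. With a dot for $d/dt$, put
\[
 \sigma=t(t-1)\frac{\dot C}{C}-\begin{cases}t/4,&T<T_c,\\ 1/4,&T>T_c,\end{cases}
 \qquad X_1=\dot\sigma,\quad X_2=t\dot\sigma-\sigma,\quad \gamma=\frac{N^2-M^2}4 .
\]

\begin{theorem}\label{th:P6}
At $\nu=-k$, for $0\le M\le N$ and $\lambda\ne0$, the expression
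\[
 \mathcal E=\big(t(t-1)\ddot\sigma\big)^2+(X_2-X_1)\big(4X_1X_2+N^2X_1-M^2X_2\big)
\]
has the following values:
\begin{itemize}
\item[(a)] $0$, if $T<T_c$ and $M+N$ is odd;
\item[(b)] $X_1X_2$, if $T<T_c$ and $M+N$ is even;
\item[(c)] $(X_1+\gamma)(X_2+\gamma)$, if $T>T_c$ and $M+N$ is even;
\item[(d)] $2X_1X_2+(\gamma+\frac14)X_1+(\gamma-\frac14)X_2+\gamma^2-\frac18(M^2+N^2-1)$,
if $T>T_c$ and $M+N$ is odd.
\end{itemize}
\end{theorem}

\begin{remark}
For $\lambda=1$ these are the four $\sigma$-forms of \PVI\ found in \cite[Sec.~3]{BMM}.
\end{remark}

\section{Lax Pairs for Ising Correlations}\label{sec:2}

\subsection{The spectral curve, form factors and Fredholm determinants}

From now on $e_0,\dots,e_3$ are independent variables near the values \eqref{eq:e}, and
$s_1=e_{03}/2$, $s_2=e_{21}/2$, $c=(e_0+e_3-e_1-e_2)/2$. The spectral curve is
$s_1\cosh\alpha+s_2\cosh\beta=c$. In the coordinates $\xi=e^{-(\alpha+\beta)/2}$,
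$\eta=e^{(\alpha-\beta)/2}$ it becomes the curve of genus one
\[
 \Gamma:\quad s_1(\xi^2+\eta^2)+s_2(1+\xi^2\eta^2)=2c\,\xi\eta
\]
in $\mathbb P^1\times\mathbb P^1$. For $P=(\xi,\eta)$ write $-P=(-\xi,-\eta)$ and
$\iota P=(1/\xi,1/\eta)$. The spectral variable is
\[
 x=\tfrac12(e_0+e_3)-s_1\cosh\alpha=\tfrac12(e_1+e_2)+s_2\cosh\beta ,
\]
and its branch points are the $e_i$. With $\kappa=-\ii\sqrt{s_1/s_2}$ define
\[
 H(P,P')=\kappa\,\frac{\sinh\frac12(\alpha'-\alpha)}{\sinh\frac12(\beta+\beta')}
 =\kappa\,\frac{\xi\eta'-\eta\xi'}{1-\xi\eta\xi'\eta'},\qquad
 d\mu=\frac{\kappa\,dx}{2\pi s_1\sinh\alpha\sinh\beta}.
\]
Let $\cC$ be the arc $\alpha=-\ii\theta$, $0\le\theta\le2\pi$, $\beta>0$, on which
$d\mu=\sqrt{s_1/s_2}\,d\theta/(2\pi\sinh\beta)$. It joins a point $P$ to $-P$. All our
integrands are even under $P\mapsto-P$, so $\cC$ can be deformed as a closed cycle.

The usual elliptic substitution (cf.\ \cite{PT,IL}) takes the following form. Write
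$\nu=-k\sn^2\delta$ and $c/s_1=\cn\delta\dn\delta$, with modulus $k$, quarter periods
$\mathbf K,\ii\mathbf K'$, and $\delta\in\ii(0,\mathbf K')$. Then
\begin{equation}\label{eq:ell}
 \xi=\sqrt k\sn z,\quad \eta=\sqrt k\sn(z+\delta),\quad
 H=\pm\sqrt k\sn(z-z'),\quad d\mu=\pm\frac{\sqrt k}{\pi}\,dz,
\end{equation}
and $\cC$ is a segment of length $2\mathbf K$ in $\mathbb R-\delta/2$. Hence $|H|\le\sqrt k$ on
$\cC\times\cC$. As a function of $P$, $H$ has simple zeros at $\pm P'$, simple poles at
$\pm\iota P'$, and no others. Moreover
\begin{equation}\label{eq:sym}
 H(-P,P')=H(P',P)=-H(P,P'),\qquad H(\iota P,P')=1/H(P,P').
\end{equation}
The last relation and $x-x'=2s_2\sinh\frac12(\beta+\beta')\sinh\frac12(\beta-\beta')$ give
\begin{equation}\label{eq:cauchy}
 \frac{d\mu(P')}{H(P,P')}=\frac{\sinh\frac12(\alpha+\alpha')}{\sinh\alpha'}\,
 \frac{\sinh\frac12(\beta+\beta')}{\sinh\beta'}\,\frac{dx'}{\pi(x-x')} .
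\end{equation}

Our input from the Ising model is the known form of the spin operator. It goes back to
\cite[\S5.2]{SMJ5} and \cite{PT}; for the factorised form factors see also \cite{BL,GIPST,IL}.
In our notation it reads as follows. On the fermionic Fock space over $L^2(\cC,d\mu)$, with
annihilation operators $\mathbf a(P)$, put $\psi(P)=\mathbf a(P)$ and
$\psi(\iota P)=-\ii\,\mathbf a^*(P)$ for $P\in\cC$. The spin operator is the bounded operator
\begin{equation}\label{eq:spin}
 \epsilon\,\cM\sum_r\frac1{r!}\int_{(\cC\cup\iota\cC)^r}\prod_{a<b}H(P_a,P_b)\;
 {:}\psi(P_r)\cdots\psi(P_1){:}\;\prod_ad\mu(P_a).
\end{equation}
Here $r$ is even and $\epsilon=1$ for $T<T_c$, while $r$ is odd and $\epsilon=e^{\ii\pi/4}$ for
$T>T_c$. At the poles of $H$, the angle of a creation operator is read as $\theta-\ii0$. Order
the sites so that $N_1\le\dots\le N_n$, and put $E_j=e^{-M_j\alpha-N_j\beta}$. The correlation
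is the vacuum expectation of the product of $n$ copies of \eqref{eq:spin}, with $\psi$ replaced
by $\psi/E_j$ in the $j$th copy. We also use the identity \cite{PT}
\begin{equation}\label{eq:pf}
 \Pf\big[H(P_a,P_b)\big]_{a,b=1}^r=\prod_{a<b}H(P_a,P_b),\qquad r\text{ even}.
\end{equation}

For $j<l$ let $\cC_{jl}$ be $\cC$ moved to $\operatorname{Im}\theta=(j+l)\varepsilon$, with
$\varepsilon>0$ small, and let $\cC_{lj}=\iota\cC_{jl}$. On the disjoint union of these
contours, with points $p=(j,l,P)$, $P\in\cC_{jl}$, consider the kernel
\[
 \cK(p,p')=\delta_{lj'}\,\lambda_{jl}\,\frac{E_l(P)}{E_l(P')}\,\frac{d\mu(P')}{H(P,P')},
 \qquad \lambda_{jl}=-\ii\sgn(l-j).
\]
It is analytic, because $\cC_{jl}$ does not meet $\pm\cC_{ll'}$. The next lemma is a version of
the determinant formulae of \cite{MTW,PT}.

\begin{lemma}\label{lem:fred}
The quantity $\cM^{-2n}\langle\sigma_{M_1,N_1}\cdots\sigma_{M_n,N_n}\rangle^2$ equals
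$\det(1+\cK)$ for $T<T_c$. For $T>T_c$ it equals $\pm\det(1+\cK)\det\Omega$, where $\Omega$ is
the $n\times n$ matrix
\[
 \Omega_{jm}=\sum_{l\ne j}\int_{\cC_{jl}}\frac{\xi}{E_j}\,(1+\cK)^{-1}\chi_m\,d\mu,\qquad
 \chi_m(j,l,P)=\delta_{lm}\lambda_{jl}\frac{E_m(P)}{\xi(P)} .
\]
\end{lemma}

\begin{proof}
By Wick's theorem the expectation is a sum over graphs on the $n$ sites. A line from $j$ to
$l>j$ carries $-\ii E_l/E_j$ and is integrated over $\cC$. Moving it to $\cC_{jl}$ realises the
rule for the poles. Regard $(j,l,P)$ and $(l,j,\iota P)$ as the two ends of this line. Let
$\mathsf C$ be the antisymmetric operator which joins $(j,l,P)$ to $(l,j,\iota P)$ with weight
$\lambda_{jl}E_l(P)/E_j(P)$, and let $\mathsf H$ have the kernel $\delta_{jj'}H(P,P')$. By
\eqref{eq:sym}, multiplication by $E_j$ conjugates $\mathsf{CH}$ into $\cK$.

For $T<T_c$, \eqref{eq:pf} turns \eqref{eq:spin} into
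$\cM\,{:}\exp\frac12\iint H(P,P')\psi(P')\psi(P){:}$. The sum over graphs is then a Gaussian
Grassmann integral, and its square is $\det(1+\mathsf{CH})$.

For $T>T_c$ replace $\psi$ by $\xi\psi$. No line changes, since $\xi(P)\xi(\iota P)=1$. We have
$\xi(P)=H(O_+,P)$ with $O_+=(0,-1/\kappa)$. So \eqref{eq:pf}, with the extra point $O_+$, gives
the same exponential as before times the linear factor $\int\xi\psi$. The $n$ linear factors
multiply the Gaussian integral by the Pfaffian of their covariances, computed with
$(1+\mathsf{CH})^{-1}\mathsf C$. These covariances are the $\Omega_{jm}$.

So far these are identities of power series in a parameter $\rho$, attached with the power
$l-j$ to each line. On the Fock space this inserts the second quantisation of $\rho$ between
consecutive spin operators. So the series converges for $|\rho|<1$ and tends to the correlation
as $\rho\to1$. The Fredholm determinant, and the bordered determinant
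$\det(1+\cK)\det\Omega$, are entire in $\rho$.
\end{proof}

The correlations are positive, and $\cK$ is the same for dual couplings. Hence
$\det(1+\cK)\ne0$ in both phases, and $\det\Omega\ne0$ for even $n$.

\subsection{The Laguerre Method}

We first identify the right factors of the Sylvester equations. Put
\[
 \varphi_m(\alpha)=e^{-m\alpha}\begin{bmatrix}e^{\alpha/2}\\ e^{-\alpha/2}\end{bmatrix},\qquad
 \varphi_m^*(\alpha)=\frac{e^{m\alpha}}{2\sinh\alpha}\begin{bmatrix}e^{\alpha/2}&-e^{-\alpha/2}\end{bmatrix},
\]
and $\Theta_m=\diag(\frac12-m,\frac12+m)$. Differentiation with respect to $X=\cosh\alpha$ gives
\begin{equation}\label{eq:phi}
 \frac{d\varphi_m}{dX}=\Big(\frac{L_m^+}{X-1}+\frac{L_m^-}{X+1}\Big)\varphi_m,\qquad
 L_m^\pm=\frac12\,\Theta_m\begin{bmatrix}1&\mp1\\ \mp1&1\end{bmatrix}.
\end{equation}
Here $2L_m^\pm$ are projectors of rank one, $L_m^++L_m^-=\Theta_m$ and $\tr L_m^+L_m^-=m^2$. The
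vectors $\varphi_m(\pm\alpha)$ form a fundamental matrix, and $\varphi^*_m(\pm\alpha)$ are the
rows of its inverse.

Split $\mathbb C^{4n}$ into $n$ blocks $\mathbb C^2\otimes\mathbb C^2$. For $p=(j,l,P)$ let
$f(p)$ be the column vector supported in block $l$, and $g(p)$ the row vector supported in
block $j$, given there by
\begin{align*}
 f&=\lambda_{jl}\;s_1^{\Theta_{M_l}}\varphi_{M_l}(\alpha)\otimes s_2^{\Theta_{N_l}}\varphi_{N_l}(\beta),\\
 g&=\pi^{-1}\,\varphi^*_{M_j}(\alpha)s_1^{-\Theta_{M_j}}\otimes\varphi^*_{N_j}(\beta)s_2^{-\Theta_{N_j}} .
\end{align*}
Then \eqref{eq:cauchy} says that
\begin{equation}\label{eq:K}
 \cK(p,p')=\frac{g(p')f(p)}{x-x'}\,dx' .
\end{equation}
The projections of the contours to the $x$-plane avoid the $e_i$. We hold them fixed, and write
$\partial_i$ for $\partial/\partial e_i$ at fixed $x$. From \eqref{eq:phi},
\begin{equation}\label{eq:bare}
 \partial_xf=\sum_i\frac{\Lambda_i}{x-e_i}f,\qquad
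 \partial_if=-\frac{\Lambda_i}{x-e_i}f,\qquad \partial_ig=g\,\frac{\Lambda_i}{x-e_i}.
\end{equation}
The $\Lambda_i$ are block diagonal. In block $l$, the matrices
$\Lambda_3,\Lambda_0,\Lambda_2,\Lambda_1$ are $L^+_{M_l}\otimes I$, $L^-_{M_l}\otimes I$,
$I\otimes L^+_{N_l}$, $I\otimes L^-_{N_l}$, conjugated by
$s_1^{\Theta_{M_l}}\otimes s_2^{\Theta_{N_l}}$. These powers of $s_1,s_2$ remove the terms
constant in $x$ from the last two equations. By the compatibility of \eqref{eq:bare}, the
$\Lambda_i$ solve \eqref{eq:schl}. Their $\tau$-function is
\begin{equation}\label{eq:tau0}
 \tau_0=(e_{01}e_{32}e_{02}e_{31})^{n/4}\prod_js_1^{2M_j^2}s_2^{2N_j^2}.
\end{equation}

For a column vector $h(p)$ let $\langle h\rangle$ be the matrix $\int h\,g\,dx$, integrated over
all the contours. Let $\mathcal R=(1+\cK)^{-1}$ act on each component. For $\zeta$ off the
projected contours put
\[
 \hat f=\mathcal Rf,\qquad Y(\zeta)=I+\Big\langle\frac{\hat f}{x-\zeta}\Big\rangle .
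\]
The algebra in the next proof is that of integrable operators \cite{IIKS,TW,HI,BD}.

\begin{lemma}\label{lem:sylv}
The matrix $Y(\zeta)$ is invertible. With $A_i=Y(e_i)\Lambda_iY(e_i)^{-1}$ we have the Sylvester
equations
\begin{equation}\label{eq:sylv}
 \partial_\zeta Y=\sum_i\frac{A_iY-Y\Lambda_i}{\zeta-e_i},\qquad
 \partial_iY=-\frac{A_iY-Y\Lambda_i}{\zeta-e_i},
\end{equation}
and
\begin{equation}\label{eq:ddet}
 \partial_i\log\det(1+\cK)=\tr\big(\Lambda_iY^{-1}\partial_\zeta Y\big)\big|_{\zeta=e_i}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:K}, $[x,\cK]h=\langle h\rangle f$, so
$[x,\mathcal R]h=-\langle\mathcal Rh\rangle\hat f$. Take $h=f/(x-\zeta)$ and put
$\hat Y=I-\langle\mathcal Rh\rangle$. We get $\mathcal Rh=\hat Y\hat f/(x-\zeta)$. Applying
$\langle\cdot\rangle$ gives $I-\hat Y=\hat Y(Y-I)$, that is, $\hat YY=I$. Thus
\begin{equation}\label{eq:res}
 \mathcal R\frac f{x-\zeta}=Y(\zeta)^{-1}\frac{\hat f}{x-\zeta}.
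\end{equation}
By \eqref{eq:K} and \eqref{eq:bare}, the derivative of the kernel has finite rank:
\[
 \partial_i\cK(p,p')=\frac{g(p')\Lambda_if(p)}{(x-e_i)(x'-e_i)}\,dx' .
\]
Inserting this and \eqref{eq:res} in the trace of $\mathcal R\,\partial_i\cK$ gives
\eqref{eq:ddet}. In the same way,
\[
 \partial_i\hat f=\mathcal R\big(\partial_if-(\partial_i\cK)\hat f\big)
 =-Y(e_i)\Lambda_i\,\mathcal R\frac f{x-e_i}=-\frac{A_i\hat f}{x-e_i}.
\]
Hence, by partial fractions,
\[
 (\zeta-e_i)\,\partial_iY(\zeta)=-A_i\big(Y(\zeta)-Y(e_i)\big)+\big(Y(\zeta)-Y(e_i)\big)\Lambda_i ,
\]
which is the second equation in \eqref{eq:sylv}. Finally, $Y$ is unchanged when $\zeta$, the
$e_i$ and the contours are translated together. By Cauchy's theorem it is also unchanged by a
small translation of the contours alone. So $\partial_\zeta Y=-\sum_i\partial_iY$.
\end{proof}

\subsection{The Compatibility Conditions}

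\begin{proof}[Proof of Theorem \ref{th:n}]
Let $\Psi_0$ be a fundamental matrix of the first two equations in \eqref{eq:bare}. By
\eqref{eq:sylv}, $\Psi=Y\Psi_0$ satisfies
\begin{equation}\label{eq:lax}
 \partial_\zeta\Psi=A(\zeta)\Psi,\qquad\partial_i\Psi=-\frac{A_i}{\zeta-e_i}\Psi,\qquad
 A(\zeta)=\sum_i\frac{A_i}{\zeta-e_i}.
\end{equation}
The compatibility conditions of \eqref{eq:lax} are the Schlesinger equations. Each $A_i$ is
conjugate to $\Lambda_i$. Letting $\zeta\to\infty$ in \eqref{eq:sylv} gives
$\sum A_i=\sum\Lambda_i=:\Theta$, which is diagonal with entries $1\pm M_j\pm N_j$.

Now $\partial_i\log\tau$ is the residue of $\frac12\tr A(\zeta)^2$ at $e_i$, and
$Y^{-1}AY=Y^{-1}\partial_\zeta Y+\sum_j\Lambda_j/(\zeta-e_j)$. So
$\partial_i\log(\tau/\tau_0)$ is the right side of \eqref{eq:ddet}, and
$\tau=\tau_0\det(1+\cK)$. At the points \eqref{eq:e} we have $e_{01}e_{32}=(1-s_1s_2)^2$ and
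$e_{02}e_{31}=(1+s_1s_2)^2$. Lemma \ref{lem:fred} and \eqref{eq:tau0} now give \eqref{eq:main}
for $T<T_c$.

For $T>T_c$ we apply a Schlesinger transformation, as in \cite{JM81}. Divide the $4n$ indices
into three groups: the first component of each block ($+$), the last component of each block
($-$), and the rest ($0$). Taking tensor products of the fundamental matrices of
\eqref{eq:phi}, we may choose $\Psi_0=(I+O(1/\zeta))\zeta^\Theta$ at infinity. Its coefficient of
$1/\zeta$ has zero $(+,-)$ block, because these components differ in both tensor factors. Thus
\[
 \Psi=\big(I+W/\zeta+\cdots\big)\zeta^\Theta,\qquad
 W_{+-}=-\langle\hat f\rangle_{+-},\qquad\partial_iW=-A_i .
\]
Up to constants and powers of $s_1,s_2$, the $+$ components of $f$ are the $\chi_m$, and the $-$
components of $g\,dx$ are $\xi E_j^{-1}d\mu$. Keeping track of these powers,
\begin{equation}\label{eq:W}
 \det W_{+-}=\text{const}\cdot\det\Omega\,\prod_js_1^{1/2-2M_j}s_2^{1/2-2N_j}\ne0 .
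\end{equation}
The matrix
\[
 R(\zeta)=\begin{bmatrix}\zeta+B&-W_{+-}&-W_{+0}\\ W_{+-}^{-1}&0&0\\ -W_{0-}W_{+-}^{-1}&0&I\end{bmatrix}
\]
has constant determinant. Choose the $n\times n$ matrix $B$ to cancel the coefficient of
$1/\zeta$ in the $(+,-)$ block of $R\Psi\zeta^{-\Theta}$. Then
$R\Psi=(I+O(1/\zeta))\zeta^{\tilde\Theta}$, where $\tilde\Theta=\Theta+\diag(I,-I,0)$ has the
entries $1\pm\bar M_j\pm\bar N_j$. By Liouville's theorem $R\Psi$ satisfies \eqref{eq:lax} with
$\tilde A_i=R(e_i)A_iR(e_i)^{-1}$, and $\sum\tilde A_i=\tilde\Theta$. The only non-zero block of
$R^{-1}\partial_\zeta R$ is $-W_{+-}^{-1}$, in position $(-,+)$. So the residue computation above
gives
\[
 \partial_i\log(\tilde\tau/\tau)=-\tr\big((A_i)_{+-}W_{+-}^{-1}\big)=\partial_i\log\det W_{+-}.
\]
Since $2M_j^2+\frac12-2M_j=2\bar M_j^2$, and likewise for $N_j$, \eqref{eq:W} and Lemma
\ref{lem:fred} show that $\tilde\tau$ is given by \eqref{eq:main}.
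\end{proof}

\section{The Correlation of Two Spins}\label{sec:3}

\subsection{The System of Matrix Sylvester Equations}

For an even function $\phi$ on $\Gamma$ put
\[
 I_r[\phi]=\frac1{r!}\int_{\cC^r}\prod_{a<b}H(P_a,P_b)^2\prod_a\phi(P_a)\,d\mu(P_a),\qquad I_0=1 .
\]
For $N\ge0$, \eqref{eq:spin} gives the expansions of \cite{WMTB}, which are the case $\lambda=1$ of
\begin{equation}\label{eq:FG}
 F(M,N)=\sum_{r\text{ even}}\lambda^rI_r[e^{-M\alpha-N\beta}],\qquad
 G(M,N)=\sum_{r\text{ odd}}\lambda^rI_r[e^{-M\alpha-N\beta}].
\end{equation}
All such series are entire in $\lambda$, since $|H|<1$ near $\cC\times\cC$. In this subsection
and the next we move $\cC$ to $\operatorname{Im}\theta=\varepsilon$ and hold its projection fixed.

Let $E=\xi^{m_+}\eta^{m_-}=e^{-\mu_1\alpha-\mu_2\beta}$, an odd function. In analogy with Heine's
formula for orthogonal polynomials, let $\Pi_0(P)$ and $\Pi_1(P)$ be the sums of
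$\lambda^rI_r[E\,H(P,\cdot)]$ over even and over odd $r$. In this section
\[
 Y(P)=\begin{bmatrix}\Pi_0(P)&\Pi_1(\iota P)\\ \Pi_1(P)&\Pi_0(\iota P)\end{bmatrix}.
\]
This matrix is holomorphic on $\Gamma$ off $\pm\cC$ and $\pm\iota\cC$. By \eqref{eq:sym},
\begin{equation}\label{eq:twist}
 Y(-P)=J_3Y(P)J_3,\qquad Y(\iota P)=J_1Y(P)J_1 .
\end{equation}
The points $O_+=(0,-1/\kappa)$ and $O_-=(1/\kappa,0)$ lie over $x=\infty$. As
$H(O_+,\cdot)=\xi$ and $H(O_-,\cdot)=\eta$, we have $Y(O_\pm)=Y_\pm$.

We fix the square roots $r_i$ of $x-e_i$, up to a common sign, by
\[
 (r_0,r_1,r_2,r_3)=\sqrt{2s_2}\,\big(-\kappa\cosh\tfrac\alpha2,\ \cosh\tfrac\beta2,\
 \sinh\tfrac\beta2,\ -\kappa\sinh\tfrac\alpha2\big).
\]
Then $\Gamma$ is the Riemann surface of the ratios $r_i/r_j$, and
$(r_0:r_1:r_2:r_3)=(\pm1:1:1:1)$ at $O_\pm$. Put $J_{0a}=J_{a'a''}=J_a$ and $J_{ji}=J_{ij}$.

\begin{lemma}\label{lem:two}
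The determinant $D=\det Y(P)$ does not depend on $P$. If $D\ne0$, then
\[
 \partial_xY=\mathcal AY-\tfrac12(\partial_x\log E)\,YJ_3,\qquad
 \partial_iY=\mathcal B_iY-\tfrac12(\partial_i\log E)\,YJ_3,
\]
where
\begin{equation}\label{eq:AB}
 \mathcal A=-\frac12\sum_{i<j}\frac{v_{ij}J_{ij}}{r_ir_j},\qquad
 \mathcal B_i=\frac12\,\partial_i\log D+\frac12\sum_{j\ne i}\frac{v_{ij}J_{ij}}{e_{ij}}\,\frac{r_j}{r_i}.
\end{equation}
\end{lemma}

\begin{proof}
The second column of $Y$ is built from $I_r[E/H(P,\cdot)]$. When $P$ crosses $\pm\cC$, one
integration variable picks up a residue. Two cannot do so, because of the factor
$H(P_a,P_b)^2$. By \eqref{eq:cauchy} the jump is $\pm2\ii E(P)\,I_{r-1}[E\,H(P,\cdot)]$. So $Y$ is
multiplied on the right by
$\left[\begin{smallmatrix}1&\pm2\ii\lambda E\\0&1\end{smallmatrix}\right]$. Across
$\pm\iota\cC$ it is multiplied by
$\left[\begin{smallmatrix}1&0\\ \pm2\ii\lambda/E&1\end{smallmatrix}\right]$. Hence $\det Y$ is
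holomorphic on $\Gamma$, and therefore constant.

The jumps of $YE^{J_3/2}$ depend neither on $P$ nor on the $e_i$. So its logarithmic derivatives
$\mathcal A$ and $\mathcal B_i$ are meromorphic on $\Gamma$, and they inherit the symmetries
\eqref{eq:twist}. The differential $\mathcal A\,dx$ has only simple poles. They lie over
$x=\infty$, and the residue at $O_\pm$ is $S_\pm/2$.

The maps $P\mapsto-P$ and $\iota$ generate the even sign changes of the $r_i$. By
\eqref{eq:twist}, the coefficient of $J_a$ in the traceless matrix $\mathcal A$ transforms like
$r_0r_a$. It is therefore $R_1/(r_0r_a)+R_2/(r_{a'}r_{a''})$, with $R_1,R_2$ rational in $x$. The
two terms are the odd and even parts under $r_0\mapsto-r_0$, so each obeys the restriction on the
poles. This forces $R_1$ and $R_2$ to be constant. The residues at $O_\pm$ and \eqref{eq:S} give
the formula for $\mathcal A$.

The matrix $\mathcal B_i$ is holomorphic except over $e_i$. There $\mathcal B_i+\mathcal A$ is
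holomorphic, because $\partial_i+\partial_x$ is the derivative at fixed local coordinate $r_i$.
So $\mathcal B_i$ differs from the sum over $j$ in \eqref{eq:AB} by a constant matrix. By
\eqref{eq:twist} this matrix is scalar, and $\tr\mathcal B_i=\partial_i\log D$ determines it.
\end{proof}

Near $O_\pm$ we have $e^{\mp\alpha}\sim-s_1/(2x)$ and $e^{-\beta}\sim s_2/(2x)$. So
$\sum_i\partial_i\log E\,de_i=\mu_2\,d\log s_2\pm\mu_1\,d\log s_1$ at $O_\pm$. Evaluating the
equations for $\partial_iY$ at these two points gives \eqref{eq:dY}.

\subsection{The Derivatives of the Determinant}

\begin{proof}[Proof of Theorem \ref{th:two}]
It remains to prove \eqref{eq:dD} and to identify the system. The function $D$ is invariant
under translations and dilations of the $e_i$. The right side of \eqref{eq:dD} also vanishes on
these two vector fields, since
$\sum_{i<j}v_{ij}^2=\frac12(m_+^2+m_-^2)=\mu_1^2+\mu_2^2$. So it suffices to compute
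$\partial_1\log D$ and $\partial_2\log D$.

Let $\{i,i'\}=\{1,2\}$, $\Delta=e_{ii'}$ and $y=r_i/r_{i'}$. Then $x-e_i=\Delta y^2/(1-y^2)$ and
$e^{-\beta}=\pm(1-y)/(1+y)$. From $H(P,P')^2=H(P,P')/H(\iota P,P')$ we get
\begin{equation}\label{eq:H2}
 H(P,P')^2=\pm\frac{y-y'}{y+y'}\,h(x,x'),\qquad
 h=\frac{\sinh\frac12(\alpha-\alpha')}{\sinh\frac12(\alpha+\alpha')} .
\end{equation}
At fixed $x$, $\alpha$ does not depend on $e_i$, and $\Delta\,\partial_iy=-(1-y^2)/(2y)$. Hence
\[
 \Delta\,\partial_i\log H^2=\frac1{yy'},\qquad
 \Delta\,\partial_i\log d\mu=\frac1{2y^2},\qquad
 \Delta\,\partial_i\log E=\frac{\mu_2}y .
\]
Let $Q$ be a point over $e_i$, moving with $e_i$. There $y$ is a local coordinate. Put
$\ell(P')=\Delta\,\partial_x\log h(x,x')|_{x=e_i}$. By \eqref{eq:H2},
\[
 \log\frac{H(P,P')}{H(Q,P')}=-\frac y{y'}+\frac{\ell(P')}2y^2+O(y^3),\qquad
 \Delta\frac d{de_i}\log H(Q,P')=\frac{\ell(P')}2 .
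\]
Put $B=\sum_a1/y(P_a)$ and $L=\sum_a\ell(P_a)$. At $P=Q$ the operators $\Delta\,d/de_i$,
$\partial_y$ and $\partial_y^2$ multiply the integrand of $I_r[E\,H(P,\cdot)^{\pm1}]$ by
\[
 \tfrac12B^2+\mu_2B\pm\tfrac12L,\qquad\mp B,\qquad B^2\pm L,
\]
respectively. Therefore
\[
 \Delta\frac d{de_i}Y(Q)=\big(\tfrac12\partial_y^2Y-\mu_2\,\partial_yY\,J_3\big)(Q).
\]
As $\det Y$ is constant in $y$, $\tr(Y^{-1}\partial_y^2Y)=\tr(Y^{-1}\partial_yY)^2$. Also
$\partial_y\log E=-2\mu_2$ at $Q$. Evaluating at $Q$ and using \eqref{eq:AB}, we obtain
\begin{align*}
 \Delta\,\partial_i\log D&=\tfrac12\tr\big(Y^{-1}\partial_yY-\mu_2J_3\big)^2-\mu_2^2\\
 &=\tfrac12\tr\Big(\mathcal A\frac{dx}{dy}\Big)^2-\mu_2^2
 =\Delta\sum_{j\ne i}\frac{v_{ij}^2}{e_{ij}}-\mu_2^2 .
\end{align*}
This proves \eqref{eq:dD}.

By \eqref{eq:dY}, $2\,dS_\pm$ is the commutator of the square bracket in \eqref{eq:dY} with
$S_\pm$. Let $V$ be the antisymmetric $4\times4$ matrix with $V_{0a}=-\ii v_{0a}$ and
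$V_{a'a''}=-\ii v_{a'a''}$. Since $[J_a,J_{a'}]=2\ii J_{a''}$, the equations for $S_\pm$ read
\begin{equation}\label{eq:DE}
 dV_{ij}=\sum_{l\ne i,j}V_{il}V_{lj}\,d\log\frac{e_{il}}{e_{lj}} .
\end{equation}
This is the Darboux--Egoroff system. It describes the isomonodromic deformations of
$\partial_z\Phi=(\diag(e_i)+V/z)\Phi$ \cite[Lect.~3]{Du}, and its solutions are meromorphic on
the universal cover by \cite{Mal,Mi}.
\end{proof}

\subsection{The Isotropic Lattice}

For $s_1=s_2=s$ we have $e_{01}=(1+s)^2$, $e_{32}=(1-s)^2$, $e_{02}=e_{31}=1+s^2$ and
$e_{03}=e_{21}=2s$. The $v_{ij}$ depend only on $M,N$ and the four ratios
\[
 \varrho_{ab}=\frac{G(M+a,N+b)}{F(M+a,N+b)},\qquad a,b\in\{0,1\}.
\]
So \eqref{eq:dY} gives four rational first order equations for these ratios. Regard $M,N$ and
the $\varrho_{ab}$ as indeterminates. The equations then make
$\mathcal F=\mathbb C(s,M,N,\varrho)$ a differential field, which contains the logarithmic
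derivatives of $F(M,N)$ and $G(M,N)$.

\begin{proof}[Proof of Theorem \ref{th:iso}]
The logarithmic derivative of $\cM$ is rational, and $F,G$ are invariant under $s\mapsto1/s$. So
we may take $0<s<1$, and $w=F'/F$ or $w=G'/G$. The field $\mathcal F$ has transcendence degree
four over $\mathbb C(s,M,N)$. Hence $w,\dots,w''''$ are algebraically dependent. Their
denominators do not vanish for the Ising model, so $\mathcal P$ exists. We prove the second
statement in three steps.

\emph{Step 1: the linearised system.} The system is invariant under $\varrho\mapsto-\varrho$. By
Theorem \ref{th:two} to first order in $\lambda$, its linear part is solved by
$g_{ab}=g(M+a,N+b)$, where $g(M,N)=I_1[e^{-M\alpha-N\beta}]$. This is the lattice Green function.
Counting lattice walks gives, with $z=s/(2+2s^2)$ and $b_0=(M+N+1)/2$,
\[
 g(M,N)=2z^{M+N+1}\binom{M+N}M\,
 {}_4F_3\Big(\begin{matrix}b_0,\ b_0,\ b_0+\frac12,\ b_0+\frac12\\ M+1,\ N+1,\ M+N+1\end{matrix};16z^2\Big).
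\]
Let $\hat g_{ab}$ be $g_{ab}$ divided by $\binom{M+N}M(s/2)^{M+N}$. Its Taylor coefficients in $s$
are rational in $M,N$. So $g=(g_{ab})$ also solves the linear system for complex $M,N$.

Take $1,M,N$ linearly independent over $\mathbb Q$. In the variable $16z^2$, the equation of
$z^{M+N}{}_4F_3$ has exponents $\frac12(\pm M\pm N)$ at $0$ and $\frac12,\frac12,1,1$ at $\infty$.
It is irreducible, and its monodromy at $1$ is a transvection. The exponents at $0$ have
irrational differences, so the conjugates of this transvection act irreducibly
\cite[Thm.~5.3]{BH}, and the group is primitive. Both sets of exponents are symmetric modulo
$\mathbb Z$. By \cite[Thm.~6.5]{BH}, such a hypergeometric group is Zariski dense in
$\mathrm{Sp}_4$. This group is connected, so it is also the differential Galois group over
$\mathbb C(s)$.

By irreducibility, $g_{00},\dots,g_{00}'''$ span the same space over $\mathbb C(s)$ as the four
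$g_{ab}$. So the linear system has Galois group $\mathrm{Sp}_4$, which is transitive on its
non-zero solutions. It follows that the $g_{ab}$ are algebraically independent over $\mathbb C(s)$.

\emph{Step 2: a relation valid for all integers $M,N\ge0$ holds in $\mathcal F$.} Suppose that a
non-zero polynomial in $s,M,N,\varrho$ vanishes on the Ising ratios for all $M,N\ge0$. Let
$\mathcal P_0$ be its homogeneous part of lowest degree in $\varrho$. As $s\to0$, both $e^{-\beta}$
and $d\mu$ are $O(s)$ on $\cC$. Hence $\varrho_{ab}=g_{ab}+O(s^{3N+3})$, while
$g_{ab}=O(s^{M+N+1})$. For $M\le N$ it follows that $\mathcal P_0(s,M,N,\hat g)=O(s^N)$. Each
Taylor coefficient of the left side is rational in $M,N$, and vanishes for all $0\le M\le N$ with
$N$ large. So it vanishes identically. For generic complex $M,N$ this contradicts Step 1.

\emph{Step 3: there is no relation of order three in $\mathcal F$.} Equations \eqref{eq:dY} and
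\eqref{eq:dD} are invariant under $Y_\pm\mapsto J_1Y_\pm$, which exchanges $F$ and $G$. So we may
take $w=F'/F$. Its expansion at $\varrho=0$ begins with a quadratic form $w_2$. This form is not
zero, since $w_2(g)=\frac d{ds}I_2[e^{-M\alpha-N\beta}]$, and $I_2[1]$ is positive and tends to $0$
with $s$. The lowest homogeneous part of a relation among $w,\dots,w'''$ is a relation among $w_2$
and its first three derivatives along the linear system.

Fix generic $M,N$. Then $w_2(g)\ne0$ generates a differential field of transcendence degree at
most three, so its stabiliser in $\mathrm{Sp}_4$ has codimension at most three. The stabiliser of
$g$ has codimension four. Therefore the set $\mathcal O$ of solutions $g_1$ with $w_2(g_1)=w_2(g)$
is infinite. It is invariant under the stabiliser of each of its points, and it meets each line
through $0$ at most twice.

Let $\omega$ be the symplectic form, and take $g_1\in\mathcal O$ not proportional to $g$. If
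$\omega(g,g_1)\ne0$, then $\mathcal O$ contains the hyperplane $\omega(g,\cdot)=\omega(g,g_1)$. So
in either case $\mathcal O$ contains non-proportional $g_2,g_3$ with $\omega(g_2,g_3)=0$. But an
element of $\mathrm{Sp}_4$ fixes $g_2$ and sends $g_3$ to $2g_3$, which is not in $\mathcal O$.
This is a contradiction.
\end{proof}

\subsection{Derivation of \PVI}

Let $0\le M\le N$. In the variables \eqref{eq:ell},
$e^{-M\alpha-N\beta}=\xi^{N+M}\eta^{N-M}$, and $\cC$ may be moved to $0\le z\le2\mathbf K$. This
shows that $F$ and $G$ are even analytic functions of $\delta$ for
$|\operatorname{Im}\delta|<\mathbf K'$. The point $\nu=-k$ is $\delta=\mathbf K$. There $c=0$,
$\xi$ is odd in $z$, and $\eta$ is even. Hence $G(M,N)=0$ when $M+N$ is odd. The term $r=1$ shows,
for small $k$, that $G$ (for $M+N$ even) and $\partial_\delta G$ (for $M+N$ odd) do not vanish
identically. In every case $\sigma$ is $t(t-1)$ times the logarithmic derivative of $F$, of $G$,
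or of $\lim(1+\nu/k)^{-1/2}G$.

From now on $M+N$ is even, and we treat the sites $(M,N)$ and $(M,N+1)$; this covers all cases.
Theorem \ref{th:two} persists under the continuation, with $s_1=1$ and $s_2=\nu$. If $M=N$ we omit
the second column of $Y_-$, which is possible because $S_-=0$. At $\nu=-k$ we have
\[
 S_-=m_-J_3,\qquad e_{01}=-e_{32}=1-k,\qquad e_{02}=-e_{31}=1+k .
\]
Write $S_+=\left[\begin{smallmatrix}Z&U\\ W&-Z\end{smallmatrix}\right]$, $U_1=kU+W$, $U_2=U+kW$,
and use a dash for $d/dk$. Then
\begin{gather*}
 Y_+'=\Big(\frac{D'}{2D}+L\Big)Y_+-\frac{\mu_2}{2k}Y_+J_3,\qquad
 L=\frac{Z+m_-}{4k}J_3-\frac1{2(1-k^2)}\begin{bmatrix}0&U_1\\ U_2&0\end{bmatrix},\\
 \frac{D'}D=-\frac{U_1U_2}{4k(1-k^2)}+\frac{m_-(Z-m_+)}{2k},\qquad
 \frac{F'(M,N+1)}{F(M,N+1)}=\frac{D'}{2D}+\frac{Z-m_+}{4k}.
\end{gather*}
In particular $S_+'=[L,S_+]$. This is a non-autonomous gyrostat, of the kind related to \PVI\ in
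\cite{LOZ,CLOZ}.

Let $\varrho=G(M,N)/F(M,N)$. The vector $(\varrho,1)$ is an eigenvector of $S_+$ with eigenvalue
$-m_+$. So in terms of
\[
 q=k\varrho^2,\qquad u=W\varrho/4,\qquad v=u+m_+/2
\]
we have $Z=m_++4u$, $U=-4\varrho v$, $\varrho U_1=4(u-qv)$ and $k\varrho U_2=4(tu-qv)$. The
equations above become
\begin{equation}\label{eq:ham}
 t(t-1)\dot q=q\,\partial_u\cH,\qquad t(t-1)\dot u=-q\,\partial_q\cH,
\end{equation}
where $\cH$ is
\begin{equation}\label{eq:H0}
 \cH_0=t(t-1)\frac{\dot F(M,N+1)}{F(M,N+1)}=qv^2+\frac{tu^2}q-u(u+N+1)-tu(u+M).
\end{equation}
The following is Okamoto's derivation of the $\sigma$-form \cite{Ok}, in a shape that suits all
four cases.

\begin{lemma}\label{lem:sigma}
Let $f,g,h_1,h_2$ be monic quadratic polynomials in $u$, with $f+g-h_1-h_2$ constant. Let $\sigma$
be the value of $\cH=qf+tg/q-h_1-th_2$ along a solution of \eqref{eq:ham}. Then
$(t(t-1)\ddot\sigma)^2$ is the discriminant of the quadratic polynomial in $u$
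\[
 \cQ=(h_2+X_1)(h_1-X_2)-fg .
\]
\end{lemma}

\begin{proof}
The terms $u^4$ and $u^3$ of $\cQ$ cancel. We have $X_1=\partial_t\cH=g/q-h_2$ and $X_2=h_1-qf$,
so $\cQ=0$ along the solution. By \eqref{eq:ham}, with subscripts for derivatives in $u$,
\[
 t(t-1)\dot X_1=\frac gq\,h_{1,u}+qf\,h_{2,u}-(fg)_u=\partial_u\cQ .
\]
At a root of $\cQ$, the square of $\partial_u\cQ$ is the discriminant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:P6}]
The system \eqref{eq:ham} is determined by the form $u\,d\log q-\cH\,dt/(t(t-1))$ modulo closed
forms. Each assertion is a rational identity in $k,\varrho,W$, so we may assume that the
denominators below do not vanish.

(a) At the site $(M,N+1)$ we have $\sigma=\cH_0$. Lemma \ref{lem:sigma} applies to
\eqref{eq:H0}, with
\[
 \cQ=\big(X_1-X_2-\tfrac14(N+1-M)^2\big)u^2+\big((N+1)X_1-MX_2\big)u-X_1X_2 .
\]
The discriminant gives (a).

(b) The $(2,2)$ entry of the equation for $Y_+$ gives $\sigma=\cH_0+u-qv$. Put
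\[
 \tilde q=\frac{t(q-1)}{q-t},\qquad\tilde u=\frac{(q-1)(tu-qv)}{(t-1)q}.
\]
Then $(q-t)(\tilde q-t)=t(t-1)$ and $(q-t)u/q+(\tilde q-t)\tilde u/\tilde q=-m_+/2$. Hence, modulo
closed forms,
\[
 u\,d\log q-\tilde u\,d\log\tilde q=\frac{(qv-u)\,dt}{t(t-1)},
\]
so $\sigma$ is the Hamiltonian for $(\tilde q,\tilde u)$. Substitution gives
$\sigma=(\tilde q-1)\big(f(\tilde u)-tg(\tilde u)/\tilde q\big)$, where
$f(u)=(u+\frac12(M+1))^2-\frac14N^2$ and $g(u)=u(u+M)$. So Lemma \ref{lem:sigma} applies with
$h_1=f$, $h_2=g$ and
\[
 \cQ=(X_1-X_2)u^2+\big((M+1)X_1-MX_2\big)u+\tfrac14\big((M+1)^2-N^2\big)X_1-X_1X_2 .
\]
The discriminant gives (b).

(c) Since $G=\varrho F$, we now have $\sigma=\cH_0+u-qv+\frac12\partial_u\cH_0-\frac14(t-1)$.
Therefore
\[
 \sigma+\gamma(t-1)=qv^2+\frac{tu(u+1)}q-v(v-M)-tv(v-N).
\]
The map $(q,u)\mapsto(t/q,-v)$ takes \eqref{eq:ham} to the same system with $M$ and $N$ exchanged,
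and the right side above is the function $\sigma$ of case (b) for that system. The computation in
(b) did not use $M\le N$. Finally, $\mathcal E$ is unchanged when $M,N$ are exchanged and $X_1,X_2$
are both increased by $\gamma$. This gives (c).

(d) Near $\delta=\mathbf K$, $(\nu,c)$ are local coordinates. The $(2,1)$ entry of \eqref{eq:dY}
for $Y_-$ gives, at $c=0$,
\[
 \partial_cG(M,N+1)=-\frac{U_1\,F(M,N+1)}{2(1-k^2)} .
\]
Since $c^2=(1+k\nu)(1+\nu/k)$, the limit of $(1+\nu/k)^{-1/2}G(M,N+1)$ is a constant times
$U_1F(M,N+1)/\sqrt{1-k^2}$. From $S_+'=[L,S_+]$ we get
$U_1'=-(Z+m_-)U_1/(2k)+(m_-+1)U$. Hence
\[
 \sigma=\cH_0+(t-1)\tilde u-\frac{t+1}4,\qquad
 \tilde u=\frac{(m_-+1)\,qv}{2(qv-u)}-v+\frac M2 .
\]
Put $\tilde q=tu/(qv)$. As $u+\tilde u$ is a function of $\tilde q/t$, we have
$u\,d\log q=\tilde u\,d\log(\tilde q/t)$ modulo closed forms. So $\sigma$ is a Hamiltonian for
$(\tilde q,\tilde u)$. Write $N_1=N+1$. Substitution shows that, in these variables, $\sigma$ has
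the form of Lemma \ref{lem:sigma} with
\begin{align*}
 f&=(u-\tfrac12M)(u+\tfrac12N_1),&h_1&=(u+\tfrac12)^2-\tfrac14N_1^2,\\
 g&=(u+\tfrac12M)(u-\tfrac12N_1),&h_2&=(u-\tfrac12)^2-\tfrac14M^2 .
\end{align*}
Then
\begin{multline*}
 \cQ=(X_1-X_2-\tfrac12)u^2+\big(X_1+X_2+\tfrac14(N_1^2-M^2)\big)u\\
 -X_1X_2+\tfrac14(1-N_1^2)X_1-\tfrac14(1-M^2)X_2+\tfrac1{16}(1-M^2-N_1^2),
\end{multline*}
and the discriminant gives (d) at the site $(M,N_1)$.
\end{proof}

\subsubsection{Relation with the Diagonal Case}

For $M=N$ the integrands in \eqref{eq:FG} do not contain $\eta$, so $F$ and $G$ do not depend on
$\nu$. Cases (b) and (c) then hold for every anisotropy, and both become the equation of Jimbo and
Miwa \cite{JM80}; see \cite{MG} for its $\lambda$-extension. The parameter $\lambda$ occurs in none
of our differential equations. As in the Laguerre--Hahn deformation of \cite{RW}, only the boundary
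conditions change.

\section{Conclusions}\label{sec:4}

Off the critical temperature, every spin correlation of the square lattice Ising model is governed
by an isomonodromic system whose size depends only on the number of spins. In the scaling theory
of \cite{SMJ4} the positions of the spins are the deformation variables. On the lattice they are
exponents, and the deformation variables are the four branch points of the spectral curve.

Some questions remain. The size $4n$ is not the smallest possible description, as Theorem
\ref{th:two} shows for $n=2$, and we have not determined the minimal order for $n\ge3$. We have
given the equation of Theorem \ref{th:iso} as an explicit first order system, but have not carried
out the elimination that produces $\mathcal P$. Finally, $T=T_c$ is the fixed singularity
$e_2=e_3$. The connection problem there should describe the critical correlations, and a
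confluence should lead back to the equations of Sato, Miwa and Jimbo.

\begin{thebibliography}{99}

\bibitem{BH} F. Beukers and G. Heckman, Monodromy for the hypergeometric function ${}_nF_{n-1}$,
Invent. Math. 95 (1989), 325--354.

\bibitem{BD} A. Borodin and P. Deift, Fredholm determinants, Jimbo--Miwa--Ueno $\tau$-functions,
and representation theory, Comm. Pure Appl. Math. 55 (2002), 1160--1230.

\bibitem{BCMM} S. Boukraa, C. Cosgrove, J.-M. Maillard and B. M. McCoy, Factorization of Ising
correlations $C(M,N)$ for $\nu=-k$ and $M+N$ odd, $M\le N$, $T<T_c$ and their lambda extensions,
arXiv:2204.10096.

\bibitem{BMM} S. Boukraa, J.-M. Maillard and B. M. McCoy, The Ising correlation $C(M,N)$ for
$\nu=-k$, J. Phys. A 53 (2020); arXiv:2008.06912.

\bibitem{BL} A. I. Bugrij and O. Lisovyy, Correlation function of the two-dimensional Ising model
on a finite lattice II, Theoret. Math. Phys. 140 (2004), 987--1000.

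\bibitem{CLOZ} Yu. Chernyakov, A. M. Levin, M. Olshanetsky and A. Zotov, Elliptic Schlesinger
system and Painlev\'e VI, J. Phys. A 39 (2006); arXiv:nlin/0602043.

\bibitem{Du} B. Dubrovin, Geometry of 2D topological field theories, Lecture Notes in Math. 1620,
Springer, 1996, 120--348.

\bibitem{GIPST} G. von Gehlen, N. Iorgov, S. Pakuliak, V. Shadura and Yu. Tykhyy, Form-factors in
the Baxter--Bazhanov--Stroganov model II: Ising model on the finite lattice, J. Phys. A 41 (2008),
095003.

\bibitem{HI} J. Harnad and A. R. Its, Integrable Fredholm operators and dual isomonodromic
deformations, Comm. Math. Phys. 226 (2002), 497--530.

\bibitem{IL} N. Iorgov and O. Lisovyy, Ising correlations and elliptic determinants,
J. Stat. Phys. 143 (2011), 33--59.

\bibitem{IIKS} A. R. Its, A. G. Izergin, V. E. Korepin and N. A. Slavnov, Differential equations
for quantum correlation functions, Internat. J. Modern Phys. B 4 (1990), 1003--1037.

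\bibitem{JM80} M. Jimbo and T. Miwa, Studies on holonomic quantum fields XVII,
Proc. Japan Acad. Ser. A 56 (1980), 405--410.

\bibitem{JM81} M. Jimbo and T. Miwa, Monodromy preserving deformation of linear ordinary
differential equations with rational coefficients II, Physica D 2 (1981), 407--448.

\bibitem{JMU} M. Jimbo, T. Miwa and K. Ueno, Monodromy preserving deformation of linear ordinary
differential equations with rational coefficients I, Physica D 2 (1981), 306--352.

\bibitem{LOZ} A. Levin, M. Olshanetsky and A. Zotov, Painlev\'e VI, rigid tops and reflection
equation, Comm. Math. Phys. 268 (2006), 67--103.

\bibitem{Ma} A. P. Magnus, Painlev\'e-type differential equations for the recurrence coefficients
of semi-classical orthogonal polynomials, J. Comput. Appl. Math. 57 (1995), 215--237.

\bibitem{Mal} B. Malgrange, Sur les d\'eformations isomonodromiques I, II, in Math\'ematique et
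Physique, Progr. Math. 37, Birkh\"auser, 1983, 401--438.

\bibitem{MG} V. V. Mangazeev and A. J. Guttmann, Form factor expansions in the 2D Ising model and
Painlev\'e VI, Nuclear Phys. B 838 (2010), 391--412.

\bibitem{MM12} B. M. McCoy and J.-M. Maillard, The importance of the Ising model,
Prog. Theor. Phys. 127 (2012); arXiv:1203.1456.

\bibitem{MM16} B. M. McCoy and J.-M. Maillard, The anisotropic Ising correlations as elliptic
integrals: duality and differential equations, J. Phys. A 49 (2016); arXiv:1606.08796.

\bibitem{MTW} B. M. McCoy, C. A. Tracy and T. T. Wu, Two-dimensional Ising model as an exactly
solvable relativistic quantum field theory: explicit formulas for $n$-point functions,
Phys. Rev. Lett. 38 (1977), 793--796.

\bibitem{MW} B. M. McCoy and T. T. Wu, Nonlinear partial difference equations for the
two-dimensional Ising model, Phys. Rev. Lett. 45 (1980), 675--678.

\bibitem{Mi} T. Miwa, Painlev\'e property of monodromy preserving deformation equations and the
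analyticity of $\tau$ functions, Publ. RIMS 17 (1981), 703--721.

\bibitem{Ok} K. Okamoto, Studies on the Painlev\'e equations I. Sixth Painlev\'e equation \PVI,
Ann. Mat. Pura Appl. 146 (1987), 337--381.

\bibitem{Pa} J. Palmer, Planar Ising Correlations, Birkh\"auser, 2007.

\bibitem{PT} J. Palmer and C. Tracy, Two-dimensional Ising correlations: convergence of the
scaling limit, Adv. in Appl. Math. 2 (1981), 329--388.

\bibitem{Pe} J. H. H. Perk, Quadratic identities for Ising model correlations,
Phys. Lett. A 79 (1980), 3--5.

\bibitem{RW} M. N. Rebocho and N. S. Witte, Integrable differential systems for deformed
Laguerre--Hahn orthogonal polynomials, arXiv preprint, May 2022.

\bibitem{SMJ4} M. Sato, T. Miwa and M. Jimbo, Holonomic quantum fields IV,
Publ. RIMS 15 (1979), 871--972.

\bibitem{SMJ5} M. Sato, T. Miwa and M. Jimbo, Holonomic quantum fields V,
Publ. RIMS 16 (1980), 531--584.

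\bibitem{TW} C. A. Tracy and H. Widom, Fredholm determinants, differential equations and matrix
models, Comm. Math. Phys. 163 (1994), 33--72.

\bibitem{Wi} N. S. Witte, Isomonodromic deformation theory and the next-to-diagonal correlations
of the anisotropic square lattice Ising model, J. Phys. A 40 (2007); arXiv:0705.0557.

\bibitem{WMTB} T. T. Wu, B. M. McCoy, C. A. Tracy and E. Barouch, Spin-spin correlation functions
for the two-dimensional Ising model: exact theory in the scaling region,
Phys. Rev. B 13 (1976), 316--374.

\end{thebibliography}

\end{document}
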